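\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{Actions of definably compact groups in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Pre}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\yo}{\mathbf y}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

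\begin{abstract}
A definably compact group $G$ has a canonical compact Lie quotient $L$, which
is known to determine its homotopy type. We show that the actions of $G$ are
classified by those of $L$. Up to equivariant definable homeomorphism, the
definably compact $G$-sets correspond bijectively to the compact real
semialgebraic $L$-sets whose stabilizers are images of definable subgroups.
The correspondence preserves orbit spaces, and the homotopy types of fixed
point sets and of spaces of equivariant maps. Among the consequences is a
classification of definable principal $G$-bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a definably compact group in a saturated o-minimal expansion $M$ of
a real closed field. By the solution of Pillay's conjecture
\cite{Pi,BOPP,HPP1}, the quotient of $G$ by its infinitesimal subgroup $G^{00}$
is a compact Lie group $L$ of the same dimension. Much of the later work on the
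subject asks how much of $G$ can be recovered from $L$. After the computation
of the fundamental group in the abelian case \cite{EO}, Berarducci, Mamino and
Otero \cite{BMO} proved that
\[\pi_n(G)\cong\pi_n(L) \eqno(1)\]
for all $n$. It was then shown that $L$ determines the definable homotopy type
of $G$ \cite{Ba,BM}, and that the projection $G\to L$ induces an isomorphism as
in (1) \cite{AB}. A definably connected abelian $G$ of dimension different from
$4$ is even definably homeomorphic to a torus \cite{BaB}. On the algebraic
side, $G$ and $L$ are elementarily equivalent groups \cite{HPP2}.

These results describe one space on which $G$ acts, namely $G$ itself. In this
paper we describe all of them. There is no direct way to turn an action of $G$
into an action of $L$. We may view $L$ as a real algebraic group and form
$L(M)$, but there need not be any non-trivial definable homomorphism between
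$G$ and $L(M)$: think of $[0,1)$ with addition modulo $1$ in a pure real closed
field. There is also an obvious obstruction. Call a closed subgroup of $L$
{\em admissible} if it is the image of a definable subgroup of $G$. A
two-dimensional abelian $G$ may have no definable subgroup of dimension one
\cite{PS}, and then no circle in $L$ is admissible. Our main result is that
this is the only obstruction. We construct a bijection
\[
\left\{\begin{array}{c}\text{definably compact}\\ \text{$G$-sets}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{compact real semialgebraic $L$-sets}\\
\text{with admissible stabilizers}\end{array}\right\} \eqno(2)
\]
where actions are continuous, and the two sides are taken up to equivariant
definable, respectively semialgebraic, homeomorphism (theorem \ref{real}). A
subgroup is admissible exactly when the connected centre of its identity
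component is (proposition \ref{admissible}). So the classification depends on
$G$ and $M$ only through $L$ and its admissible tori.

We deduce (2) from a finer statement, in which the $G$-sets need not be
definably compact (theorem \ref{main}). To each $G$-set $X$ we associate a
definable $L(M)$-set $\Theta X$ with the same orbit space. The assignment is
injective on isomorphism classes, it commutes with pull-backs along arbitrary
continuous definable maps of orbit spaces, and it satisfies
\[\Map_G(X,X')\simeq\Map_{L(M)}(\Theta X,\Theta X'), \eqno(3)\]
where $\Map$ denotes the space of equivariant continuous definable maps. For
$X=X'=G$ we recover (1) and the comparison of homotopy types. For free actions
we obtain that the definable principal $G$-bundles are classified by homotopy
classes of maps to the classifying space $BL$. We do not claim that $X$ and
$\Theta X$ are homeomorphic as spaces, and we do not treat differentiable
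actions.

Over the real field a definably compact group is already a Lie group. In that
setting Park and Suh \cite{PaS} and Choi, Park and Suh \cite{CPS} studied
equivariant cell structures, linear embeddings and slices of semialgebraic
actions, and Kawakami \cite{Ka1} the definable covering homotopy theorem. Over
a real closed field, the existence of slices and of finite coverings by tubes
is due to Kawakami \cite{Ka2}. We derive it again from an extension property
that we need in any case.

The proof has three parts. In section 2 we show that conjugacy of definable
subgroups, and their centralizers, can be read off in $L$. In sections 3 and 4
we classify the $G$-sets with a given triangulated orbit space by homotopy
coherent diagrams of orbits. This rests on a lifting theorem for orbit maps,
which extends the result of \cite{BMO} that $G\to G/H$ is a definable
fibration, in the definably compact case. Its inductive scheme comes from
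Palais' covering homotopy theorem \cite{Pa}, \cite[II.7]{Br}. Since we cannot
integrate over $G$, we average by taking circumcentres, as in Cartan's fixed
point theorem. The classification adapts ideas of Illman \cite{Il} and
Elmendorf \cite{El}; for the diagram attached to a smooth action of a finite
group see also \cite{Ma}. In section 5 we show that the orbit category of $G$
embeds in that of $L$ up to homotopy. Here we use the vanishing of the higher
homotopy groups of abelian groups proved in \cite{BMO}, and approximations
similar to those of \cite{AB}. The three parts are combined in section 6.

For o-minimal topology we refer to \cite{vdD}, and for compact transformation
groups to \cite{Br}.

\subsection{Notations}

$M$ is an o-minimal expansion of a real closed field. It is sufficiently
saturated whenever infinitesimal subgroups are involved, and arbitrary
otherwise. We write $k$ for the field of real algebraic numbers, $I$ for
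$[0,1]\subset M$, and $\Delta^n$ for the standard simplex over $M$. Throughout,
$G$ is a definably compact group, not necessarily definably connected, embedded
in some $M^n$ with its group topology. Unless otherwise stated, subsets,
subgroups and coverings of definable sets are definable, and maps between
definable sets are definable and continuous.

A {\em $G$-set} is a definable set with a continuous definable action of $G$,
and a {\em $G$-map} is an equivariant map. {\em Proper} means definably proper.
A proper surjection sends closed definable sets to closed sets, so continuity
of a definable function can be checked after composing with it. A {\em $G$-set
over $B$} is a $G$-set $X$ with a proper surjection $p\colon X\to B$ whose
fibres are the orbits. Every $G$-set has such an orbit space $B=X/G$
\cite[chapter 10, 2.15 and 2.18]{vdD}. We write $X_A$ for $p^{-1}(A)$, $f^*X$
for the pull-back along $f\colon B'\to B$, and $X^H$ for the set of points
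fixed by $H$.

$\Sing Y$ is the Kan complex of maps $\Delta^n\to Y$, and $\Map_G(X,X')$ is the
Kan complex of $G$-maps $X\times\Delta^n\to X'$. We regard categories enriched
in Kan complexes as $\infty$-categories, and use the following standard facts
\cite[chapters 4 and 5]{Lu}. The Yoneda functor $\yo$ from $\mathcal C$ to the
category $\Pre(\mathcal C)$ of presheaves of spaces is fully faithful, and
colimits of presheaves are computed objectwise. A functor $\theta$ induces a
functor $\theta_!$ on presheaves, left adjoint to restriction, with
$\theta_!\yo\simeq\yo\theta$. If $\theta$ is fully faithful, so is $\theta_!$.
We also use the following comparison theorem.

\begin{fact}[{\cite[corollaries 3.4 and 4.4]{BaO}}]\label{transfer}
For semialgebraic sets defined over $k$, change of base field identifies the
semialgebraic homotopy sets and homotopy groups over $k$ with the definable
ones over $M$, and with the topological ones over $\R$.
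\end{fact}

\section{Definable subgroups}

We write $\pi\colon G\to F(G)=G/G^{00}$ for the projection.

\begin{fact}\label{F}
\begin{enumerate}
\item[(i)] $F(G)$ is a compact Lie group with the same dimension and the same
number of components as $G$. The subgroup $G^{00}$ is open, divisible and
torsion-free.
\item[(ii)] $F$ is exact. In particular $H^{00}=H\cap G^{00}$ for $H\le G$, so
that $F(H)=\pi(H)$.
\item[(iii)] If $G\le O(n,M)$ is semialgebraic over $k$, then $\pi$ is the
standard part map $\st\colon G\to G(\R)$.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite{Pi,BOPP}, \cite[theorem 8.1]{HPP1} and \cite{Be}.
\end{proof}

\begin{fact}[Montgomery and Zippin; see \cite{Pa} and {\cite[II.5]{Br}}]\label{MZ}
Let $H,K$ be closed subgroups of a compact Lie group $L$. For each
neighbourhood $V$ of $1$ there is a neighbourhood $W$ of $K$ such that every
closed subgroup contained in $W$ is conjugate into $K$ by an element of $V$.
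Moreover $L$ has countably many conjugacy classes of closed subgroups, and the
centralizer of $H$ has finitely many orbits on $(L/K)^H$.
\end{fact}

\begin{lemma}\label{linear}
Let $C$ be $GL(n)$ or a subgroup of $O(n)$ semialgebraic over $k$. Every
definably compact subgroup of $C(M)$, and every compact subgroup of $C(\R)$, is
conjugate in that group to a subgroup of $O(n)$ semialgebraic over $k$.
\end{lemma}
\begin{proof}
The subgroup is semialgebraic, by \cite[theorem 4.6]{PPS2} over $M$ and by
Chevalley's theorem over $\R$. So it belongs to a family of closed bounded
subgroups of $C$ which is semialgebraic over $k$. Over $\R$ the members of the
family are conjugate into $O(n)$ and form countably many conjugacy classes. As
conjugacy is a semialgebraic relation, they form finitely many. By the
Tarski--Seidenberg principle there are representatives in $O(n)$ defined over
$k$, and they represent all the members over any real closed field.
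\end{proof}

Recall from \cite{PPS1} that the kernel $N$ of the adjoint representation
$\Ad$ of $G$ is the centralizer of $G^0$. Thus $Z=N^0$ is central in $G^0$ and
normal in $G$. By lemma \ref{linear} we can assume that $\Ad G$ is orthogonal
and semialgebraic over $k$.

\begin{proposition}\label{conj}
If $H,K\le G$ and $\pi(H)\subset\pi(K)$, then $g^{-1}Hg\subset K$ for some
$g\in G^{00}$.
\end{proposition}
\begin{proof}
Conjugating $H$ and $K$ simultaneously, we may assume that $\Ad K$ is defined
over $k$. The semialgebraic group $\Ad H$ is infinitesimally close to $\Ad K$,
in the sense that each of its points is. Transfer fact \ref{MZ} to a
semialgebraic family containing $\Ad H$. For every rational $\varepsilon>0$ we
find an element of $\Ad G$ within $\varepsilon$ of $1$ which conjugates $\Ad H$
into $\Ad K$. By saturation there is one in $(\Ad G)^{00}=\Ad(G^{00})$. So we
may assume $H\subset NK$. Since $\pi(H)\subset\pi(K)$, exactness gives
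$H\subset(NK)^{00}K=Z^{00}K$.

Identify $ZK/K$ with the abelian group $A=Z/(Z\cap K)$. An element $h\in H$
acts on this coset space by $a\mapsto c(h)+h\cdot a$, where the dot denotes
conjugation and $c\colon H\to A$ is a definable cocycle with values in
$A^{00}$. Since $H^0$ centralizes $Z$, the restriction of $c$ to $H^0$ is a
homomorphism. Its image is a definable subgroup contained in $A^{00}$, hence
trivial by fact \ref{F}. So $c$ is a cocycle of the finite group $H/H^0$ with
values in the uniquely divisible group $A^{00}$. Therefore $c(h)=a-h\cdot a$
for some $a\in A^{00}$. If $g\in Z^{00}$ lifts $a$, then $H$ fixes $gK$.
\end{proof}

\begin{corollary}\label{finite}
If $\pi(H)$ and $\pi(K)$ are conjugate, so are $H$ and $K$. A definable family
of subgroups of $G$ meets finitely many conjugacy classes, also when $M$ is not
saturated.
\end{corollary}
\begin{proof}
By proposition \ref{conj} we may assume $H\subset K$. Both groups have the same
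dimension and number of components, so they are equal. Hence there are
countably many conjugacy classes of definable subgroups, and by saturation
finitely many in a definable family. A bound on their number is a first order
statement.
\end{proof}

\begin{corollary}\label{central}
Let $H,K\le G$ and let $C$ be the centralizer of $H$. Then $\pi(C)$ is the
centralizer of $\pi(H)$. The map $(G/K)^H\to(F(G)/F(K))^{F(H)}$ induces a
bijection from $C$-orbits to $\pi(C)$-orbits, and $\pi$ maps the stabilizer in
$C$ of a point onto the stabilizer in $\pi(C)$ of its image.
\end{corollary}
\begin{proof}
Two definable homomorphisms $\alpha,\beta\colon H\to K$ with
$F(\alpha)=F(\beta)$ are conjugate under $K^{00}$. To see this, apply
proposition \ref{conj} in $K\times K$ to the image of $(\alpha,\beta)$ and the
diagonal.

If $\pi(g)$ centralizes $\pi(H)$, this applies to the inclusion $H\to G$ and
its conjugate by $g$, and gives $g\in G^{00}C$. This proves the first
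assertion. The stabilizer in $C$ of $gK\in(G/K)^H$ is the centralizer of $H$ in
$gKg^{-1}$, so the last assertion follows from the first, applied in
$gKg^{-1}$.

The map of fixed point sets is onto by proposition \ref{conj}. It remains to
see that two points with the same image lie in one $C$-orbit. After conjugating
$K$ they are $K$ and $gK$, with $g\in G^{00}$. Then the inclusion $H\to K$ and
$h\mapsto g^{-1}hg$ are conjugate under $K^{00}$, that is, $g\in CK^{00}$.
\end{proof}

\section{Definable orbit maps}

\begin{definition}
The {\em size} of a definable group $H$ is the pair $(\dim H,|H/H^0|)$. Sizes
are well ordered lexicographically, and proper subgroups have smaller size. If
$X$ is a $G$-set over $B$, let $s(b)$ be the size of the stabilizers of the
points over $b$. A homotopy $h\colon Y\times I\to B$ is {\em monotone} if
$s(h(y,t))$ is non-decreasing in $t$.
\end{definition}

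Note that a $G$-map over $B$ between $G$-sets over $B$ with the same function
$s$ is a proper bijection, hence an isomorphism. The aim of this section is to
prove two lifting theorems.

\begin{theorem}\label{lift}
Let $p\colon X\to B$ be a $G$-set over $B$, let $f\colon Y\to X$ be a $G$-map,
and let $h\colon Y\times I\to B$ be a $G$-invariant monotone homotopy starting
at $pf$. Then $h$ lifts to a $G$-map $Y\times I\to X$ starting at $f$.
\end{theorem}

Applied to the inclusion of $X_{B\times\{0\}}$, it gives the covering homotopy
theorem.

\begin{corollary}\label{cht}
If $X$ is a $G$-set over $B\times I$ and $s(b,t)$ does not depend on $t$, then
$X\cong X_{B\times\{0\}}\times I$ over $B\times I$.
\end{corollary}

\begin{theorem}\label{hep}
Let $X,X'$ be $G$-sets over $B$ and let $A\subset B$ be closed. Every $G$-map
$f\colon(X\times\{0\})\cup(X_A\times I)\to X'$ over $B$ extends to a $G$-map
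$X\times I\to X'$ over $B$.
\end{theorem}

Both proofs are by induction on the size of $G$. The reduction to a subgroup
goes as follows. If $X$ is a $G$-set over $B$ and $\varphi\colon X\to G/H$ is a
$G$-map, the {\em slice} of $\varphi$ is the preimage $S$ of the trivial coset.
It is an $H$-set over $B$ with the same function $s$. Since $G\times S\to X$ is
a proper surjection, every $H$-map from $S$ to a $G$-set extends uniquely to a
$G$-map on $X$. The next two lemmas provide enough maps $\varphi$.

\begin{lemma}\label{ane}
Let $A$ be a closed invariant subset of a $G$-set $X$. Every $G$-map
$f\colon A\to G/H$ extends to a $G$-map on an invariant open neighbourhood of
$A$. Every $G$-map $(X\times\{0\})\cup(A\times I)\to G/H$ extends to a $G$-map
on $X\times I$.
\end{lemma}
\begin{proof}
By \cite{PPS1}, $Y=G/H$ is a definable $C^2$ manifold with a $C^2$ action of
$G$. By \cite{BO} we can embed it as a $C^2$ submanifold of some $M^n$. Put
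\[\rho(c,y)=\max_{g\in G}|gc-gy|^2,\qquad r_C(y)=\max_{c\in C}\rho(c,y)\]
for a non-empty closed $C\subset Y$. The function $\rho$ is continuous and
invariant. We claim that there is $\varepsilon>0$ such that $r_C$ has a unique
minimum point $z(C)$ whenever $\rho<\varepsilon$ on $C\times C$.

By invariance we may assume that $C$ contains a given point $y_0$. In a chart
at $y_0$, the Hessian of $y\mapsto|gc-gy|^2$ is positive definite for
$c=y=y_0$ and every $g$. By definable compactness of $G$, the same is true for
all $g$ and all $c,y$ in a small coordinate ball $V$ around $y_0$. Choose
$\varepsilon$ so that $\rho(y_0,y)<\varepsilon$ implies $y\in V$. Then
$C\subset V$, and $r_C$ is strictly convex on $V$, being an attained maximum of
strictly convex functions. A minimum point $y$ satisfies
$\rho(y_0,y)\le r_C(y)\le r_C(y_0)<\varepsilon$, so it lies in $V$. This proves
the claim.

As $A$ is a neighbourhood retract \cite[chapter 8]{vdD}, $f$ has a possibly
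non-equivariant extension $f'$ to an open neighbourhood, which we can shrink to
an invariant one. Let $C_x=\{g^{-1}f'(gx)\mid g\in G\}$. Then $C_{gx}=gC_x$,
and $C_x=\{f(x)\}$ for $x\in A$. The points $x$ with $\rho<\varepsilon$ on
$C_x\times C_x$ form an invariant open neighbourhood of $A$, on which
$x\mapsto z(C_x)$ is an equivariant extension of $f$. It is continuous, because
its graph is closed and $Y$ is definably compact.

For the second assertion, extend the map to a neighbourhood, which contains
$U\times I$ for some invariant open $U\supset A$. Then compose with
$(x,t)\mapsto(x,u(x)t)$, where $u\colon X\to I$ is invariant, equal to $1$ on
$A$ and supported in $U$.
\end{proof}

Taking for $A$ a single orbit, we see that $s\le s(b)$ in a neighbourhood of
$b$.

\begin{lemma}[cf. \cite{Ka2}]\label{tubes}
Let $X$ be a $G$-set over $B$. There are a finite open covering $\{U_j\}$ of
$B$ and $G$-maps $X_{U_j}\to G/H_j$, where each $H_j$ is the stabilizer of a
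point of $X$.
\end{lemma}
\begin{proof}
By corollary \ref{finite}, definable choice and cell decomposition, $B$ is a
finite union of cells $D$, each with a continuous section $D\to X$ having a
constant stabilizer $H$. The induced map $G/H\times D\to X_D$ is an
isomorphism, so we have a $G$-map $X_D\to G/H$. Since $D$ is locally closed,
lemma \ref{ane} extends it to a neighbourhood.
\end{proof}

\begin{fact}[{\cite[lemma 2.10]{BMO}}]\label{slicing}
Given a map $h\colon Y\times I\to B$ and a finite open covering of $B$, there
are maps $0=g_1\le\dots\le g_{m+1}=1\colon Y\to I$ such that each set
$h(y,[g_i(y),g_{i+1}(y)])$ lies in a member of the covering.
\end{fact}

\begin{proof}[Proof of theorem \ref{lift}]
Assume the theorem for groups of smaller size.

{\it Case 1: there is a $G$-map $\varphi\colon X\to G/H$ with $H\ne G$.} The
map $f$ sends the slice $Y_0$ of $\varphi f$ to the slice $S$ of $\varphi$. By
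induction $h$ lifts to an $H$-map $Y_0\times I\to S$ starting at $f$. Extend it
to a $G$-map on $Y\times I$.

{\it Case 2: $X^G$ is empty.} By lemma \ref{tubes}, $B$ has a finite open
covering $\{U_j\}$ such that case 1 applies over each $U_j$. Fact \ref{slicing},
applied on $Y/G$, gives invariant functions $g_i$. For each $i$, the open sets
\[W_{ij}=\{y\mid h(y,[g_i(y),g_{i+1}(y)])\subset U_j\}\]
cover $Y$. Choose invariant maps $u_{ij}\colon Y\to I$ with closed support in
$W_{ij}$ and $\max_ju_{ij}=1$. The functions
$g_i+(g_{i+1}-g_i)\max(u_{i1},\dots,u_{ij})$, taken in lexicographic order and
preceded by $0$, increase from $0$ to $1$. For two consecutive ones $v\le v'$
there are an index $j$ and a closed invariant set $Y'\supset\{v<v'\}$ such that
$h(y,[v(y),v'(y)])\subset U_j$ for $y\in Y'$.

Suppose that the lifting $\tilde h$ is defined for $t\le v(y)$. By case 1, the
monotone homotopy $h(y,\min(v(y)+t,v'(y)))$ on $Y'$ has a lifting $\lambda$
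starting at $\tilde h(y,v(y))$. Setting $\tilde h(y,t)=\lambda(y,t-v(y))$ for
$y\in Y'$ and $v(y)\le t\le v'(y)$, we extend $\tilde h$ continuously to
$t\le v'(y)$. After finitely many steps we are done.

{\it General case.} Let $B_0$ be the open set $B\setminus p(X^G)$ and let
$O=h^{-1}(B_0)$. By monotonicity, $(y,t)\in O$ implies $(y,t')\in O$ for
$t'\le t$. By case 2, the monotone homotopy $O\times I\to B_0$ given by
$((y,t),t')\mapsto h(y,\min(t,t'))$ has a lifting $\lambda$ starting at
$(y,t)\mapsto f(y)$. Put $\tilde h(y,t)=\lambda((y,t),t)$ on $O$. Elsewhere let
$\tilde h(y,t)$ be the only point over $h(y,t)$. Since $p$ is closed, the sets
$p^{-1}(V)$ form a neighbourhood basis at each fixed point. So $\tilde h$ is
continuous also at the points outside $O$.
\end{proof}

\begin{proof}[Proof of theorem \ref{hep}]
We use the same induction, with the cases referring to $X'$.

{\it Case 1.} Let $S'$ be the slice of $\varphi\colon X'\to G/H$. By lemma
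\ref{ane}, $\varphi f$ extends to a $G$-map $X\times I\to G/H$. Its slice $S$
is an $H$-set over $B\times I$, which by corollary \ref{cht} we can identify
with a product $S_0\times I$. Now $f$ restricts to an $H$-map
$(S_0\times\{0\})\cup((S_0)_A\times I)\to S'$ over $B$. Extend it to $S$ by
induction, and then to a $G$-map on $X\times I$.

{\it Case 2.} Cover $B$ by closed sets $B_1,\dots,B_m$ over which case 1
applies. Extend $f$ successively over each $B_j$, relative to
$B_j\cap(A\cup B_1\cup\dots\cup B_{j-1})$.

{\it General case.} Use case 2 off the image of $X'^G$. Over that image there
is only one choice, and continuity follows as before.
\end{proof}

\section{Actions with a given orbit space}

\begin{definition}
The {\em orbit category} $\Orb_G$ has as objects the $G$-sets $G/H$, and as
mapping complexes $\Map_G(G/H,G/K)=\Sing(G/K)^H$.
\end{definition}

{\em In this section $B$ is a definable set with a fixed triangulation.} We
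identify it with a finite union of open simplices. They form a poset $P$ under
the face relation. For $\tau\in P$, let $\bar\tau$ be its closure in $B$ and
let $\partial\tau=\bar\tau\setminus\tau$. A $G$-set over $B$ is {\em adapted}
if $s$ is constant on each simplex. By corollary \ref{finite}, every $G$-set is
adapted to some triangulation of its orbit space. To an adapted $X$ we are
going to attach a functor of $\infty$-categories
$D_X\colon P^{op}\to\Orb_G$, whose value at $\tau$ is the orbit over a point of
$\tau$.

\begin{theorem}\label{class}
The assignment $X\mapsto D_X$ is a bijection from adapted $G$-sets over $B$, up
to isomorphism over $B$, to functors $P^{op}\to\Orb_G$, up to equivalence.
\end{theorem}

Let $\T$ be the category of adapted $G$-sets over closed subsets of $B$ which
are unions of simplices. We call this subset the {\em support}. The mapping
complex $\Map_B(X,X')$ consists of the $G$-maps $X\times\Delta^n\to X'$
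commuting with the maps to $B$.

\begin{lemma}\label{eval}
Let $X,X'\in\T$.
\begin{enumerate}
\item[(i)] If $A$ is a closed union of simplices, the restriction
$\Map_B(X,X')\to\Map_B(X_A,X')$ is a Kan fibration.
\item[(ii)] If $\tau$ is in the support of $X$ and $b\in\tau$, the restriction
$\Map_B(G/H\times\bar\tau,X)\to\Map_G(G/H,X_b)$ is a trivial Kan fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that the domain is non-empty, and then that $X$ and $X'$ have
the same support. The pair formed by $\Delta^n$ and a horn is definably
homeomorphic to $(\Delta^{n-1}\times I,\Delta^{n-1}\times\{0\})$. So it
suffices to apply theorem \ref{hep} to $X\times\Delta^{n-1}$ and
$X'\times\Delta^{n-1}$.

(ii) We may assume $\dim\tau>0$. Let $Y=G/H\times\bar\tau\times\Delta^n$, with
projection $q\colon Y\to B$, and let
$A=G/H\times((\bar\tau\times\partial\Delta^n)\cup(\{b\}\times\Delta^n))$. We
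have to extend to $Y$ a $G$-map $f\colon A\to X$ over $B$.

Projection from the point $(2,\text{barycentre})$ retracts $I\times\Delta^n$
onto $(\{0\}\times\Delta^n)\cup(I\times\partial\Delta^n)$. Consider the linear
homotopy from this retraction to the identity. Write the points of $\bar\tau$
as $b+\lambda(x-b)$, with $\lambda\in I$ and $x$ in the boundary of the closed
simplex, and let the homotopy act on the coordinates
$(\lambda,v)\in I\times\Delta^n$. We get a $G$-homotopy $r_t$ of $Y$, fixed on
$A$, with $r_0(Y)\subset A$ and $r_1$ the identity. Along each track $\lambda$
does not decrease, so $qr_t(y)$ stays in $\tau$ until it possibly stops at a
point of $\partial\tau$. Hence $qr_t$ is monotone.

Choose an invariant map $u\colon Y\to I$ with zero set $A$. Put
$h(y,t)=qr_{\min(1,t/u(y))}(y)$ for $y\notin A$, and $h(y,t)=q(y)$ for
$y\in A$. This homotopy is monotone, and it is continuous because $r_t$ is
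fixed on $A$. By theorem \ref{lift} it has a lifting $\tilde h$ starting at
$fr_0$. The required extension is $y\mapsto\tilde h(y,u(y))$.
\end{proof}

For $X\in\T$ define a presheaf on $P\times\Orb_G$ by
\[\Phi X(\tau,G/H)=\Map_B(G/H\times\bar\tau,X).\]
By lemma \ref{eval}(ii), $\Phi(G/H\times\bar\tau)$ is represented by
$(\tau,G/H)$. By the same lemma, if $X$ has support $B$, then $\Phi X(\tau,-)$
is represented by $X_b$ for $b\in\tau$. So $\Phi X$, seen as a functor
$P^{op}\to\Pre(\Orb_G)$, factors as $\yo D_X$. This defines $D_X$ up to
equivalence.

Let $\tau$ be maximal in the support of $X\in\T$, let $H$ be the stabilizer of
a point over $\tau$, and put $E=G/H\times\bar\tau$. Lemma \ref{eval}(ii) gives
a $G$-map $\chi\colon E\to X$ over $B$, which is bijective over $\tau$ since
$X$ is adapted. Let $E^-$ and $X^-$ be obtained by removing the part over
$\tau$. Any such $\chi$ gives an {\em attaching square}
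\[\begin{array}{ccc}E^-&\longrightarrow&E\\ \downarrow&&\downarrow\\
X^-&\longrightarrow&X.\end{array}\]

\begin{lemma}\label{ff}
$\Phi$ takes attaching squares to pushouts, and it is fully faithful.
\end{lemma}
\begin{proof}
At a simplex different from $\tau$, the two horizontal maps become
isomorphisms. At $\tau$ the left column becomes empty, and $\chi$ becomes an
equivalence by lemma \ref{eval}(ii). This proves the first assertion.

Since $X^-\sqcup E\to X$ is a proper surjection, $\Map_B(-,X')$ takes the
square to a pullback. It is a homotopy pullback by lemma \ref{eval}(i). Now
argue by induction on the number of simplices in the support of $X$. The map
$\Map_B(-,X')\to\Map(\Phi(-),\Phi X')$ is an equivalence at $E$ by the Yoneda
lemma, and at $E^-$ and $X^-$ by induction. Hence it is an equivalence at $X$.
\end{proof}

\begin{proof}[Proof of theorem \ref{class}]
If $D_X\simeq D_{X'}$, then $X$ and $X'$ have the same function $s$, and by
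lemma \ref{ff} there is a $G$-map $X\to X'$ over $B$. Such a map is an
isomorphism.

Conversely, let $D\colon P^{op}\to\Orb_G$ be given. For a downward closed
$Q\subset P$, let $\Psi_Q$ be the presheaf equal to $\yo D$ over $Q$ and empty
elsewhere. We show by induction on $|Q|$ that $\Psi_Q\simeq\Phi X$ for some
$X\in\T$. Let $\tau$ be maximal in $Q$, and suppose that
$\Psi_{Q\setminus\{\tau\}}\simeq\Phi X^-$. Let $D(\tau)=G/H$ and
$E=G/H\times\bar\tau$. The Yoneda lemma gives a map $\Phi E\to\Psi_Q$ which is
an equivalence at $\tau$. Its restriction $\Phi E^-\to\Phi X^-$ is induced, by
lemma \ref{ff}, by a $G$-map $a\colon E^-\to X^-$ over $B$.

The set $X^-\sqcup E$ is proper over $B$, and the equivalence relation which
identifies $x$ with $a(x)$ is closed and contained in the fibre product over
$B$. So the relation is proper, and it has a proper quotient $X$
\cite[chapter 10, 2.15]{vdD}. The action and the projection descend to $X$, and
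make it an object of $\T$ which completes an attaching square. Both $\Phi X$
and $\Psi_Q$ are pushouts of $\Phi X^-\leftarrow\Phi E^-\to\Phi E$, the latter
by the same objectwise check as in lemma \ref{ff}. So they are equivalent.
\end{proof}

\begin{remark}\label{natural}
Let $f\colon B'\to B$ be a map of triangulated sets which sends each simplex
$\tau$ into a simplex $f_*\tau$. It need not be piecewise linear. Then $f_*$
preserves the order, and pull-back gives a natural map
$\Phi X(f_*\tau,-)\to\Phi(f^*X)(\tau,-)$. This is an equivalence by lemma
\ref{eval}(ii). Hence $D_{f^*X}\simeq D_X\circ f_*$.
\end{remark}

Next we recover from $D_X$ the equivariant homotopy type of $X$. For any
$G$-set $X$, let $UX$ be the presheaf $G/H\mapsto\Sing X^H$ on $\Orb_G$.

\begin{proposition}\label{hocolim}
Let $B$ be definably compact and let $X$ be an adapted $G$-set over $B$. Then
$UX\simeq\colim_{P^{op}}\yo D_X$, and $\Map_G(X,X')\simeq\Map(UX,UX')$ for
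every $G$-set $X'$.
\end{proposition}
\begin{proof}
We first check that $U$ takes attaching squares to pushouts. The set $X^K$ is
obtained from $(X^-)^K$ by attaching $Y\times\bar\tau$ along
$Y\times\partial\tau$, where $Y=(G/H)^K$. Let $\tau_1\subset\tau$ be a smaller
concentric closed simplex. Then $X^K$ is the union of $Y\times\tau_1$ and a
closed set which deformation retracts onto $(X^-)^K$, and the two pieces meet
in $Y\times\partial\tau_1$. Triangulate $X^K$ so that they are subcomplexes. By
fact \ref{transfer} and the corresponding fact for real polyhedra, $\Sing$
takes this union to a homotopy pushout, as required.

The natural maps
\[\Map_B(G/H\times\bar\tau,X)\longrightarrow\Map_G(G/H\times\bar\tau,X)
\overset{\sim}{\longleftarrow}\Map_G(G/H,X)\]
give a transformation $\colim_{P^{op}}\Phi X\to UX$ on $\T$. It is an
equivalence for $X=G/H\times\bar\tau$, where both sides are $\yo(G/H)$. As both
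sides take attaching squares to pushouts, it is an equivalence for all
$X\in\T$, by the induction of lemma \ref{ff}.

The same induction proves the second assertion. It holds for
$G/H\times\bar\tau$ by the Yoneda lemma. Moreover $\Map_G(-,X')$ takes
attaching squares to homotopy pullbacks, because $(\bar\tau,\partial\tau)$ has
the homotopy extension property.
\end{proof}

\begin{remark}\label{core}
For general $B$, the barycentres of the elements of $P$ span a definably
compact subcomplex $|P|\subset B$ of the barycentric subdivision. Shrinking the
other barycentric coordinates to zero deforms $B$ onto $|P|$, and keeps each
point in its simplex of $P$. So, by theorem \ref{lift}, the inclusion
$X_{|P|}\to X$ is a $G$-homotopy equivalence for every adapted $X$.
\end{remark}

\section{Homotopy of the orbit category}

To compare $\Orb_G$ with the orbit category of $F(G)$ we need a class of
singular simplices of $F(G)$ which contains the images of the definable
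simplices of $G$.

\begin{definition}
A function from a definable set $D$ to a compact metric space $Y$ is
{\em regular} if, for each real $\varepsilon>0$, there is a finite open
covering of $D$ by definable sets whose images have diameter less than
$\varepsilon$. Let $\Reg Y$ be the simplicial set of regular functions
$\Delta^n\to Y$.
\end{definition}

Regularity is preserved by products, by composition with maps of definable
sets, and by composition with continuous maps of compact metric spaces. It can
be checked on a closed covering $D=D_1\cup D_2$. Indeed, if $V_i$ runs over a
suitable covering of $D_i$, we can use the open sets $V_1\setminus D_2$,
$V_2\setminus D_1$ and, when $V_1$ meets $V_2$, the complement of
$(D_1\setminus V_1)\cup(D_2\setminus V_2)$. As $\Delta^n$ retracts onto its
horns, it follows that $\Reg Y$ is a Kan complex. The functor $\Reg$ preserves
finite products and, since $\Delta^n$ is definably connected, finite disjoint
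unions.

The standard part map on $I$, or on any cube with rational vertices, is clearly
regular. So is $\pi\colon G\to F(G)$. For if $C\subset O\subset F(G)$, with $C$
closed and $O$ open, then by saturation there is a definable set between
$\pi^{-1}(C)$ and $\pi^{-1}(O)$. We can replace it by its interior, as $G^{00}$
is open. Since $G\to G/K$ is open, $G/K\to F(G)/F(K)$ is regular too.

For a compact Lie group $L$, let $\Orb'_L$ be the category whose objects are
the spaces $L/H$, with $H$ closed, and whose mapping complexes are
$\Reg(L/K)^H$. Composition with $\pi$ defines an enriched functor
$\Orb_G\to\Orb'_{F(G)}$.

\begin{theorem}\label{orbit}
The functor $\Orb_G\to\Orb'_{F(G)}$ is fully faithful.
\end{theorem}
\begin{proof}
Say that $G/K$ is {\em good} if $\Sing(G/K)\to\Reg(F(G)/F(K))$ is a weak
equivalence.

\begin{claim}\label{devissage}
If $G$ and $K$ are good, so is $G/K$. If $K$ is normal, and $K$ and $G/K$ are
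good, so is $G$.
\end{claim}
\begin{proof}
By \cite[corollary 2.4]{BMO}, $\Sing G\to\Sing(G/K)$ is a Kan fibration. We
show the same for $\Reg F(G)\to\Reg Y$, where $Y=F(G)/F(K)$. The map
$F(G)\times Y\to Y\times Y$, $(g,y)\mapsto(y,gy)$, is a submersion, so its
section $(1,y)$ over the diagonal extends to a neighbourhood. That is, for some
$\delta>0$ there is a continuous $\lambda(y,y')\in F(G)$, defined for
$d(y,y')\le\delta$, with $\lambda(y,y')y=y'$ and $\lambda(y,y)=1$.

Let $h\colon\Delta^n\times I\to Y$ be regular, and let $f$ be a regular lifting
of $h(-,0)$. Apply fact \ref{slicing} to the identity of $\Delta^n\times I$ and
a covering by sets whose images under $h$ have diameter less than $\delta$.
Then $\lambda_m\cdots\lambda_1f(x)$, where
\[\lambda_i=\lambda\bigl(h(x,\min(t,g_i(x))),\,h(x,\min(t,g_{i+1}(x)))\bigr),\]
is a regular lifting of $h$ starting at $f$.

The two fibrations are onto on vertices, and their fibres are $\Sing K$ and
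$\Reg F(K)$. The claim follows by comparing the long exact sequences. Note that
the components of each base are the cosets of the components of the fibre, and
that all base points are equivalent under translation.
\end{proof}

We now prove that every definably compact group is good.

{\it Case $G$ linear.} By lemma \ref{linear} we may assume that $G$ is
orthogonal and defined over $k$, so $\pi=\st$. Let $f\colon\Delta^n\to G(\R)$
be regular, and suppose $f=\st f_0$ on the boundary, for a map
$f_0\colon\partial\Delta^n\to G$. It suffices to extend $f_0$ to a map $f_1$ on
$\Delta^n$ such that $\st f_1$ is regularly homotopic to $f$ relative to the
boundary.

Choose a rational $\varepsilon>0$ such that the nearest point retraction $\nu$
onto $G(\R)$ is defined and continuous on the closed
$4\varepsilon$-neighbourhood. It is semialgebraic over $k$, so it is also
defined over $M$, and it commutes with $\st$. Take a finite open covering
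$\{V_i\}$ of $\Delta^n$ and points $y_i\in G(k)$ with $f(V_i)$ within
$\varepsilon$ of $y_i$. With a subordinate partition of unity form
$f_2=\sum\varphi_iy_i$, so that $|\st f_2-f|\le\varepsilon$. Extend $f_0-f_2$
from $\partial\Delta^n$ to a map $e$ on $\Delta^n$ with $|e|\le2\varepsilon$.
Then $f_1=\nu(f_2+e)$ extends $f_0$, and the required homotopy is
\[\nu\bigl((1-\st t)f+(\st t)\st(f_2+e)\bigr).\]

{\it Case $G$ abelian and definably connected.} Let $d=\dim G$ and $T=F(G)$. By
\cite[theorem 1.1]{EO} and \cite[corollary 3.3]{BMO}, $\Sing G$ is connected,
with fundamental group $\Z^d$ and no higher homotopy. The same holds for
$\Reg T$, by the linear case applied to $SO(2,M)^d$. Multiplication by $m$ is
onto on $G$ and on $T$, and induces multiplication by $m$ on $\pi_1$. So the
fibrations of claim \ref{devissage} identify
$\pi_1(\Sing G)/m\to\pi_1(\Reg T)/m$ with the map $G[m]\to T[m]$ of
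$m$-torsion subgroups, which is bijective by fact \ref{F}. An endomorphism of
$\Z^d$ which is bijective modulo every $m$ is bijective.

{\it General case.} With $N=\ker\Ad$ and $Z=N^0$, the groups $G/N$ and $N/Z$
are linear and $Z$ is abelian. So $G$ is good by claim \ref{devissage}.

By the same claim, all homogeneous spaces of definably compact groups are good.
Finally, by corollary \ref{central} and fact \ref{MZ}, the map
$(G/K)^H\to(F(G)/F(K))^{F(H)}$ is a finite disjoint union of maps
$C/C_i\to F(C)/F(C_i)$ between closed orbits. So it induces a weak equivalence
from $\Sing$ to $\Reg$.
\end{proof}

\section{Transfer of actions}

By lemma \ref{linear} we can fix a group $L\le O(n)$, semialgebraic over $k$,
and an identification $F(G)=L(\R)$. Theorem \ref{orbit} gives fully faithful
functors
\[\Orb_G\longrightarrow\Orb'_{L(\R)}\longleftarrow\Orb_{L(M)}.\]
The second is essentially surjective by lemma \ref{linear}. Inverting it, we
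obtain a fully faithful functor $\theta\colon\Orb_G\to\Orb_{L(M)}$. It sends
$G/H$ to $L(M)/K$, where $\st K$ is conjugate to $\pi(H)$. In this situation we
say that $K$ {\em corresponds} to $H$.

\begin{theorem}\label{main}
For every definable set $B$ there is a bijection $X\mapsto\Theta X$, on
isomorphism classes over $B$, from the $G$-sets over $B$ to the $L(M)$-sets
over $B$ all of whose stabilizers have admissible standard part. It has the
following properties.
\begin{enumerate}
\item[(i)] Over each $b\in B$, the stabilizers of $\Theta X$ correspond to
those of $X$.
\item[(ii)] $\Theta(f^*X)\cong f^*\Theta X$ for every map $f\colon B'\to B$.
\item[(iii)] $\Map_G(X,X')\simeq\Map_{L(M)}(\Theta X,\Theta X')$ for any two
$G$-sets $X$ and $X'$.
\item[(iv)] If $K$ corresponds to $H$, then $X^H$ and $(\Theta X)^K$ are
definably homotopy equivalent. In particular so are $X$ and $\Theta X$.
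\end{enumerate}
\end{theorem}
\begin{proof}
Choose a triangulation of $B$ to which $X$ is adapted. By theorem \ref{class}
there is a unique adapted $\Theta X$ with $D_{\Theta X}\simeq\theta D_X$. By
remark \ref{natural}, applied to the identity of $B$, this relation persists
for any triangulation whose simplices are contained in those of the first. Any
two triangulations have a common refinement in this sense, by the triangulation
theorem. So $\Theta X$ does not depend on the choice.

As $\theta$ is fully faithful, composition with $\theta$ is injective on
equivalence classes of functors, and its image consists of the functors with
values in the essential image of $\theta$. Any two $G$-sets over $B$ are
adapted to a common triangulation. So theorem \ref{class} gives the bijection,
as well as (i). For (ii), triangulate $B'$ compatibly with the preimages of the
simplices of $B$, and use remark \ref{natural}.

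In (iii) we may assume that the orbit spaces are definably compact, by remark
\ref{core} and (ii). Proposition \ref{hocolim} gives
\[U\Theta X\simeq\colim\yo\theta D_X\simeq\theta_!\colim\yo D_X\simeq\theta_!UX,\]
and the same for $X'$. Since $\theta_!$ is fully faithful, (iii) follows from
the second assertion of that proposition. Taking maps out of $G/H$, we get
$\Sing X^H\simeq\Sing(\Theta X)^K$. This gives (iv), by triangulation and fact
\ref{transfer}.
\end{proof}

An equivariant homeomorphism $X\to X'$ amounts to a homeomorphism $f$ of the
orbit spaces and an isomorphism $X\cong f^*X'$ over $X/G$. So by (ii), $X$ and
$X'$ are equivariantly homeomorphic if and only if $\Theta X$ and $\Theta X'$
are. To descend to the reals we use the o-minimal Hauptvermutung, in the
following form.

\begin{fact}[{\cite[theorem 2.2 and its complement]{Sh}}]\label{haupt}
Let $f\colon B_1\to B_2$ be a definable homeomorphism of closed bounded
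polyhedra over $M$, which carries finitely many given closed subpolyhedra $A_i$
onto subpolyhedra $A_i'$. Then $f$ is definably isotopic to a piecewise linear
homeomorphism, through homeomorphisms carrying each $A_i$ onto $A_i'$.
\end{fact}

\begin{theorem}\label{real}
For every $G$-set $X$ there is an $L$-set $Y$, semialgebraic over $k$, with
$\Theta X\cong Y(M)$. The assignment $X\mapsto Y(\R)$ is a bijection from
definably compact $G$-sets, up to equivariant definable homeomorphism, to
compact semialgebraic $L(\R)$-sets with admissible stabilizers, up to
equivariant semialgebraic homeomorphism.
\end{theorem}
\begin{proof}
We begin with a statement valid in any o-minimal expansion $M'$ of a real
closed field.

\begin{claim}\label{descent}
Let $B$ be a union of open simplices of a finite complex with vertices in $k$.
Then $Y\mapsto Y(M')$ is a bijection, on isomorphism classes over the base,
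from adapted semialgebraic $L(k)$-sets over $B(k)$ to adapted $L(M')$-sets over
$B(M')$.
\end{claim}
\begin{proof}
Change of base field is an equivalence $\Orb_{L(k)}\to\Orb_{L(M')}$, by fact
\ref{transfer} and lemma \ref{linear}. It also gives a map from $\Phi Y$ to the
restriction of $\Phi(Y(M'))$, which is an equivalence by lemma \ref{eval}(ii)
and fact \ref{transfer}. So it carries $D_Y$ to $D_{Y(M')}$, and theorem
\ref{class} applies.
\end{proof}

With $M'=M$ this proves the first assertion. With $M'=\R$ it shows that every
semialgebraic $L(\R)$-set is isomorphic to some $Y(\R)$. By corollary
\ref{finite} and the Tarski--Seidenberg principle, $Y(M)$ and $Y(\R)$ have the
same orbit types, represented over $k$. By the same principle, two $L$-sets
over $k$ which are semialgebraically isomorphic over one real closed field are
so over all of them. In view of theorem \ref{main}, it remains to prove that if
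$Y_1(M)$ and $Y_2(M)$ are definably compact and definably isomorphic, then they
are semialgebraically isomorphic.

Let $Y_i$ be adapted over a polyhedron $B_i$ with vertices in $k$, and let
$f\colon B_1(M)\to B_2(M)$ be the induced homeomorphism. It matches the closed
subpolyhedra $\{s\ge c\}$ for all sizes $c$. By fact \ref{haupt} it is isotopic
to a piecewise linear homeomorphism $f_1$ through maps preserving $s$. By
corollary \ref{cht}, $Y_1(M)\cong f^*Y_2(M)\cong f_1^*Y_2(M)$ over $B_1(M)$.
The last set is semialgebraic and adapted. By claim \ref{descent} for the field
reduct of $M$, it is semialgebraically isomorphic over $B_1(M)$ to some
$Y_3(M)$. By claim \ref{descent} for $M$, we have $Y_3\cong Y_1$ over $k$.
Hence $Y_1(M)$ and $Y_2(M)$ are semialgebraically isomorphic.
\end{proof}

The condition on the stabilizers only concerns tori.

\begin{proposition}\label{admissible}
A closed subgroup $K$ of $F(G)$ is admissible if and only if the torus
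$Z(K^0)^0$ is admissible.
\end{proposition}
\begin{proof}
If $K=\pi(H)$, then $Z(K^0)^0=\pi(Z(H^0)^0)$ by corollary \ref{central}.
Conversely, let $Z(K^0)^0=\pi(A)$. By proposition \ref{conj}, $\pi$ maps the
normalizer $N_G(A)$ onto the normalizer of $\pi(A)$, which contains $K$.
Passing to $N_G(A)/A$, we may assume that $K^0$ is semisimple. The image of $K$
in $F(\Ad G)$ is admissible by lemma \ref{linear}. Let $G_1\le G$ be the
preimage of a subgroup witnessing this. Then $K\subset F(G_1)$, and $F(G_1)^0$
is the product of $K^0$ and a central torus. The commutator subgroup $D$ of
$G_1^0$ is definable \cite[corollary 6.4]{HPP2}, and $\pi(D)=K^0$. Passing to
$G_1/D$, we may assume that $K$ is finite and $G^0$ is abelian. Now
$\pi^{-1}(K)$ is an extension of $K$ by the uniquely divisible abelian group
$G^{00}$, so it splits. A complement is finite, hence definable.
\end{proof}

We end with three applications. Note that by lemma \ref{tubes} a free $G$-set
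is the same as a locally trivial definable principal $G$-bundle.

\begin{corollary}
Let $B$ be a semialgebraic set defined over $k$. The definable principal
$G$-bundles over $B(M)$ are classified by the homotopy classes of continuous
maps from $B(\R)$ to the classifying space of $G/G^{00}$.
\end{corollary}
\begin{proof}
Triangulate $B$ over $k$. By theorem \ref{class}, the bundles correspond to the
functors from $P^{op}$ to the full subcategory of $\Orb_G$ on the free orbit.
By theorem \ref{orbit} and fact \ref{transfer}, this subcategory is the
$\infty$-groupoid $BL(\R)$. Up to equivalence, such functors are homotopy
classes of maps from the realization of $P$, which is a deformation retract of
$B(\R)$.
\end{proof}

\begin{corollary}
A definable family of $G$-sets has finitely many members up to equivariant
definable homeomorphism.
\end{corollary}
\begin{proof}
By theorems \ref{main} and \ref{real} there are countably many $G$-sets
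$X_1,X_2,\dots$ up to isomorphism. Each member of the family is isomorphic to
some $X_i$ by an instance of some formula. By saturation, finitely many indices
and formulas suffice.
\end{proof}

Finally, theorems on compact transformation groups can now be transferred to
$G$. An example is the Conner conjecture.

\begin{corollary}
If a $G$-set $X$ is definably contractible, then so is $X/G$.
\end{corollary}
\begin{proof}
By remark \ref{core} we may assume that $X$ is definably compact. Let $Y$ be as
in theorem \ref{real}. Then $Y(\R)$ is contractible, by theorem \ref{main}(iv)
and fact \ref{transfer}, and the attaching squares of section 4 make it a
finite $L(\R)$-CW complex. By Oliver's theorem \cite{Ol}, the orbit space of
such a complex is contractible. Since $X/G\cong(Y/L)(M)$, we conclude by fact
\ref{transfer}.
\end{proof}

\end{document}
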